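\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}

\title{Cancellation for Derived Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\D}{D^b_{coh}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\maketitle

\begin{abstract}
Let $X, Y, Z$ be smooth projective complex varieties. We prove that if $X \times Z$ and $Y \times Z$ are derived equivalent, then so are $X$ and $Y$, whenever $Z$ is a projective space, a flag variety, a toric variety, or a curve of genus at least two.
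\end{abstract}

\section{Introduction}

In \cite{fujita}, Fujita proved that an isomorphism $X \times Z \cong Y \times Z$ of smooth projective complex varieties implies $X \cong Y$, provided that $H^1(Z, \cO_Z) = 0$. Write $X \sim Y$ if there is an exact $\C$-linear equivalence $\D(X) \cong \D(Y)$. The derived cancellation problem asks for which $Z$ the relation $X \times Z \sim Y \times Z$ implies $X \sim Y$. Some hypothesis is needed: Shioda \cite{shioda} found elliptic curves with $E' \times E \cong E'' \times E$ and $E' \not\cong E''$, and derived equivalent complex elliptic curves are isomorphic. We solve the problem for $Z = \mathbf{P}^n$, and for three large classes of $Z$, with no hypothesis on $X$ or $Y$:

\begin{thm}
Let $X, Z$ be smooth projective varieties over $\C$. Assume one of the following:
\begin{enumerate}
\item[(a)] $Z$ is Fano, and some connected solvable linear algebraic group acts on $Z$ with finitely many fixed points.
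\item[(b)] $Z$ is toric.
\item[(c)] There is a finite morphism from $Z$ to an abelian variety whose image contains no translate of a nonzero abelian subvariety.
\end{enumerate}
Then every smooth projective variety $W \sim X \times Z$ is isomorphic to a product $X' \times Z'$ with $X' \sim X$ and $Z' \sim Z$, where $Z' = Z$ in cases (a) and (c). Moreover, if $Y$ is a smooth projective variety with $X \times Z \sim Y \times Z$, then $X \sim Y$.
\end{thm}

Case (a) contains all flag varieties $G/P$ and all spherical Fano varieties, and case (c) contains all curves of genus at least two. Cancelling one factor at a time, we see that any product of varieties of the three types can be cancelled as well. We do not decide whether cancellation holds for every $Z$ with $H^1(Z, \cO_Z) = 0$.

When $X \times Z$ has ample or anti-ample canonical bundle, the assertion about $W$ is the reconstruction theorem of Bondal--Orlov \cite{bo}. When $X$ is a point and $Z$ is toric, the possible $W$ were studied by Kawamata \cite{kawamata2}. Equivalences have been restricted to the fibers of a fibration by Toda \cite{toda}, using pluricanonical forms, and by Caucci--Lombardi \cite{cl}, using the Albanese map. The latter paper is the closest to case (c): It proves that irregular fibrations over varieties of general type, and the derived categories of their general fibers, are derived invariants. These tools do not detect the projection $X \times \mathbf{P}^n \to \mathbf{P}^n$. It has a base with trivial Albanese variety, and there need not be any pluricanonical or plurianticanonical forms on the product. Also, the canonical bundle may have degree zero on many curves which the projection does not contract. We proceed as follows:

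In Section 2, we study the objects on $X \times Z$ which correspond to points of $W$. The canonical bundle has degree zero on every curve in the support of such an object. By Rouquier's theorem, these curves are permuted by any connected group acting on $Z$, so we can degenerate them to invariant curves, on which the contributions of $X$ and $Z$ to the degree can no longer cancel. This confines the objects to fibers of $X \times Z \to Z$ in case (a), and does so over the torus in case (b). Case (c) uses $\Pic^0(Z)$ instead of a group of automorphisms.

In Section 3, we obtain a smooth family of varieties derived equivalent to $X$. Each member determines a set of objects of $\D(X)$, namely its skyscraper sheaves, and we show that this set does not vary in the family. In Section 4, we deduce that $W$ is a product and prove cancellation.

Throughout, varieties are irreducible and defined over $\C$, points are closed, and curves are integral and complete. A \emph{skyscraper} is an object isomorphic to the structure sheaf $k(w)$ of a point, placed in degree zero. We refer to \cite{huybrechts} for basic facts on Fourier--Mukai transforms.

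\section{Supports of Point Objects}

Let $X, Z, W$ be smooth projective varieties. Set $V = X \times Z$, with projections $q : V \to X$ and $p : V \to Z$, and let
\begin{equation*}
F : \D(W) \to \D(V)
\end{equation*}
be an exact $\C$-linear equivalence. This notation is fixed until the proof of the Theorem. By Orlov's theorem \cite{orlov}, $F$ and its inverse are Fourier--Mukai transforms. Let $\Gamma \subset V \times W$ be the support of the kernel of $F$. For $w \in W$, set $P_w = F(k(w))$. The fiber $\Gamma_w \subset V$ is the support of $P_w$ \cite[Lemma 3.29]{huybrechts}. It is nonempty and connected since $\Hom(P_w, P_w) = \C$. The sets $\Gamma_w$ cover $V$, since the $P_w$ form a spanning class. Finally, $\dim W = \dim V$ and $F$ commutes with Serre functors, so
\begin{equation}\label{serre}
P_w \otimes \omega_V \cong P_w .
\end{equation}

We will use Rouquier's theorem (\cite[Th\'eor\`eme 4.18]{rouquier}, see also \cite[Section 3]{ps}): There is an isomorphism of algebraic groups
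\begin{equation*}
\Aut^0(V) \times \Pic^0(V) \to \Aut^0(W) \times \Pic^0(W), \qquad (g, L) \mapsto (h, M),
\end{equation*}
such that $L \otimes g_* F(-) \cong F(M \otimes h_*(-))$. In particular,
\begin{equation}\label{rouq}
L \otimes g_* P_w \cong P_{h(w)} .
\end{equation}

The next lemma is a standard determinant argument, see \cite{kawamataDK} and \cite[Lemma 6.9]{huybrechts}.

\begin{lemma}\label{det}
Let $\nu : T \to S$ be a morphism of smooth projective varieties, and let $P \in \D(S)$ be an object whose support contains $\nu(T)$. There is $r > 0$ such that $\nu^* L^{\otimes r} \cong \cO_T$ for every line bundle $L$ on $S$ with $P \otimes L \cong P$.
\end{lemma}

\begin{proof}
The support of $\mathbf{L}\nu^* P$ is all of $T$, so one of its cohomology sheaves $\mathcal{H}$ has rank $r > 0$. Take determinants in $\mathcal{H} \otimes \nu^* L \cong \mathcal{H}$.
\end{proof}

By (\ref{serre}), it follows that $K_V \cdot C = 0$ for every curve $C \subset \Gamma_w$. A group action lets us separate the two summands of $K_V = q^* K_X + p^* K_Z$.

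\begin{lemma}\label{borel}
Suppose a connected solvable linear algebraic group $B$ acts on $Z$ with finitely many fixed points. Then $p^* K_Z \cdot C = 0$ for every $w \in W$ and every curve $C \subset \Gamma_w$.
\end{lemma}

\begin{proof}
Let $B$ act on $V$ through the second factor, and on $W$ through the homomorphism $B \to \Aut^0(W)$ given by Rouquier's theorem. By (\ref{rouq}), $\Gamma$ is invariant under the diagonal action.

Let $\mathsf{H}$ be the connected component of the Hilbert scheme of $V$ containing $C$. It is projective, and $B$ acts on it because $B$ is connected. Consider the set
\begin{equation*}
\mathsf{I} = \{ (C', w') \in \mathsf{H} \times W \mid C' \subset \Gamma_{w'} \text{ as sets} \}.
\end{equation*}
If $\mathcal{C} \to \mathsf{H}$ is the universal family, the complement of $\mathsf{I}$ is the image of an open set under the flat morphism $\mathcal{C} \times W \to \mathsf{H} \times W$. Thus $\mathsf{I}$ is closed. It is also $B$-invariant and nonempty, so by Borel's fixed point theorem it contains a fixed point $(C_0, w_0)$. Since $C$ and $C_0$ belong to a connected flat family, $p^* K_Z$ has the same degree on $C$ and on the $1$-cycle of $C_0$.

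It therefore suffices to show $p^* K_Z \cdot C_1 = 0$ for each reduced one-dimensional irreducible component $C_1$ of $C_0$. This is clear if $p$ contracts $C_1$. Otherwise $C_1$ contains a point $(x, z)$ such that $z$ is not fixed by $B$. As $B$ is connected, $C_1$ is $B$-invariant and the orbit $\{x\} \times Bz$ has positive dimension. This orbit is then dense in $C_1$, so $q$ contracts $C_1$. Hence
\begin{equation*}
p^* K_Z \cdot C_1 = K_V \cdot C_1 = 0,
\end{equation*}
where the last equality holds because $C_1 \subset \Gamma_{w_0}$.
\end{proof}

\begin{lemma}\label{albanese}
Let $a : Z \to A$ be a morphism to an abelian variety whose image contains no translate of a nonzero abelian subvariety. Then $b = a \circ p$ contracts every curve $C \subset \Gamma_w$, for every $w \in W$.
\end{lemma}

\begin{proof}
Set $\mathcal{G} = \mathbf{R}b_* \mathbf{R}\mathcal{H}om(P_w, P_w)$. It is supported on $a(Z)$, and it is nonzero since $H^0(A, \mathcal{G}) = \C$. Let $\widehat{\mathcal{G}} \in \D(\widehat{A})$ be its transform under the Poincar\'e bundle $\mathcal{P}$. Then
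\begin{equation*}
\Supp \widehat{\mathcal{G}} = \{ \alpha \in \widehat{A} \mid \Ext^*(P_w, P_w \otimes b^* \alpha) \neq 0 \}.
\end{equation*}
By (\ref{rouq}), $P_w \otimes b^* \alpha$ is isomorphic to some $P_{w'}$, and $\Ext^*(P_w, P_{w'}) \neq 0$ if and only if $w = w'$. Therefore $\Supp \widehat{\mathcal{G}}$ is the subgroup
\begin{equation*}
H = \{ \alpha \in \widehat{A} \mid P_w \otimes b^* \alpha \cong P_w \},
\end{equation*}
which is consequently closed. Let $N$ be its identity component, and let $A' \subset A$ be the abelian subvariety dual to $\widehat{A}/N$.

For $y \in A'$, the line bundle $\mathcal{P}_y$ on $\widehat{A}$ is pulled back from $\widehat{A}/N$. Since $H/N$ is finite, $\mathcal{P}_y$ is trivial on an open neighborhood of $H$, so $\widehat{\mathcal{G}} \otimes \mathcal{P}_y \cong \widehat{\mathcal{G}}$. By Mukai's inversion formula \cite{mukai}, the derived fiber of $\mathcal{G}$ at $x \in A$ is a shift of $\mathbf{R}\Gamma(\widehat{A}, \widehat{\mathcal{G}} \otimes \mathcal{P}_{-x})$. Thus $\Supp \mathcal{G}$ is invariant under translation by $A'$. The hypothesis on $a(Z)$ now forces $A' = 0$, that is, $H = \widehat{A}$.

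Let $\nu : \widetilde{C} \to V$ be the normalization of $C$. By Lemma \ref{det}, the homomorphism $(b\nu)^* : \widehat{A} \to \Pic^0(\widetilde{C})$ is killed by a positive integer. So it is zero, and $b\nu$ is constant.
\end{proof}

Call a nonempty open set $U \subset Z$ \emph{good} if $p(\Gamma_w)$ is a single point whenever it meets $U$.

\begin{prop}\label{good}
In cases (a) and (c) of the Theorem, $Z$ is good. In case (b), the open torus of $Z$ is good.
\end{prop}

\begin{proof}
Let $U$ be the open set in question. Suppose $p(\Gamma_w)$ contains a point $z \in U$ and is not equal to $\{z\}$. Since $p(\Gamma_w)$ is closed and connected, it contains a curve $D$ through $z$. Choose a curve $C \subset \Gamma_w$ with $p(C) = D$. In case (c), this contradicts Lemma \ref{albanese}, as a finite morphism does not contract $D$.

In cases (a) and (b), Lemma \ref{borel} gives $K_Z \cdot D = 0$, where in case (b) we take $B$ to be the torus. This is impossible if $Z$ is Fano. If $Z$ is toric, then $-K_Z$ is the class of the reduced divisor $Z \setminus U$. The curve $D$ is not contained in this divisor, and it meets it because $U$ is affine. So again $-K_Z \cdot D > 0$.
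\end{proof}

\section{Producing a Fibration}

We begin with two lemmas on complexes. The first is a form of \cite[Corollary 6.14]{huybrechts}.

\begin{lemma}\label{open}
Let $T$ be a smooth projective variety and $\Phi : \D(T) \to \D(W)$ a Fourier--Mukai transform. The points $t$ for which $\Phi(k(t))$ is a skyscraper form an open set $T^\circ \subset T$, and there is a morphism $s : T^\circ \to W$ with $\Phi(k(t)) \cong k(s(t))$.
\end{lemma}

\begin{proof}
Let $K$ be the kernel of $\Phi$, and suppose $\Phi(k(t_0)) \cong k(w_0)$. Choose an affine open neighborhood $W_0$ of $w_0$. By properness, there is an affine open neighborhood $T_0$ of $t_0$ over which $\Supp K$ is finite and contained in $T_0 \times W_0$. The pushforward of $K$ to $T_0$ is a perfect complex whose derived fiber at $t_0$ is $\C$. After shrinking $T_0$, it is a line bundle $\mathcal{N}$ in degree zero. Since $W_0$ is affine, $K|_{T_0 \times W}$ is then a sheaf. The action of $\cO(W_0)$ on $\mathcal{N}$ is a ring homomorphism $\cO(W_0) \to \mathrm{End}(\mathcal{N}) = \cO(T_0)$. This defines $s : T_0 \to W_0$, and $K|_{T_0 \times W}$ is a line bundle on the graph of $s$. These morphisms glue since they agree on points.
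\end{proof}

The second lemma passes from set-theoretic to scheme-theoretic support. For related results about kernels, see \cite{lo}.

\begin{lemma}\label{support}
Let $P \in \D(V)$ be supported on $X \times \{z\}$. Assume $\Hom(P, P) = \C$ and $\Ext^i(P, P) = 0$ for $i < 0$. Then $P \cong \mathbf{R}q_* P \boxtimes k(z)$.
\end{lemma}

\begin{proof}
We may work on $V_0 = X \times \Spec R$, where $\Spec R$ is an affine open neighborhood of $z$. Represent $P$ by a K-injective complex $I$ of $\cO_{V_0}$-modules. Then $\mathcal{A} = \tau_{\leq 0} \Hom^\bullet(I, I)$ is a differential graded $R$-algebra acting on $I$. By hypothesis, $\mathcal{A} \to H^0(\mathcal{A}) = \C$ is a quasi-isomorphism. The resulting homomorphism $R \to \C$ is evaluation at $z$, because functions vanishing at $z$ act nilpotently on the cohomology sheaves of $P$. As $V_0$ is flat over $R$, we obtain a quasi-isomorphism
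\begin{equation*}
\mathcal{A} \otimes_R \cO_{V_0} \to \C \otimes_R \cO_{V_0} = \cO_{X \times \{z\}}
\end{equation*}
of sheaves of differential graded $\cO_{V_0}$-algebras. Restriction of scalars along such a quasi-isomorphism is an equivalence between the derived categories of differential graded modules \cite[Differential Graded Sheaves]{stacks}. Since $I$ is a module over the source, it is quasi-isomorphic, as a complex of $\cO_{V_0}$-modules, to a complex of $\cO_{X \times \{z\}}$-modules. Thus $P \cong Q \boxtimes k(z)$ for some complex $Q$ on $X$, and applying $\mathbf{R}q_*$ identifies $Q$.
\end{proof}

The external product of two Fourier--Mukai equivalences is an equivalence, with inverse the external product of the inverses. We denote it by $\boxtimes$.

\begin{prop}\label{fibration}
Let $U \subset Z$ be good. Then there are a smooth projective variety $X'$ and a Fourier--Mukai equivalence $G : \D(X') \to \D(X)$ such that the equivalence
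\begin{equation*}
\Theta = F^{-1} \circ (G \boxtimes \mathbf{1}) : \D(X' \times Z) \to \D(W)
\end{equation*}
takes $k(x', z)$ to a skyscraper for every $(x', z) \in X' \times U$.
\end{prop}

\begin{proof}
Set $n = \dim X$ and $d = \dim Z$.

\underline{Step 1:} Construct a proper surjective morphism $f : W_U \to U$ from an open subset of $W$.

Let $W_U$ be the open set of those $w$ for which $p(\Gamma_w) \subset U$. Since $U$ is good, $p(\Gamma_w)$ is a point $f(w)$ if $w \in W_U$, and is disjoint from $U$ otherwise. The map $f$ is surjective because the $\Gamma_w$ cover $V$. Let $\Sigma \subset Z \times W$ be the image of $\Gamma$, with its reduced structure. The graph of $f$ is
\begin{equation*}
\Sigma_U = \Sigma \cap (Z \times W_U) = \Sigma \cap (U \times W).
\end{equation*}
By the first description, $\Sigma_U \to W_U$ is proper and bijective. In characteristic zero it is therefore finite and birational, hence an isomorphism since $W_U$ is normal. So $f$ is a morphism. By the second description, $f$ is proper.

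\underline{Step 2:} $f$ is smooth.

For $w \in W_U$, set $Q_w = \mathbf{R}q_* P_w$. Lemma \ref{support} gives
\begin{equation}\label{box}
P_w \cong Q_w \boxtimes k(f(w)).
\end{equation}
Apply Lemma \ref{open} to the Fourier--Mukai transform $M \mapsto F^{-1}(Q_w \boxtimes M)$ from $\D(Z)$ to $\D(W)$. We get a morphism $s$ from a neighborhood of $f(w)$ in $U$ to $W$, such that $s(f(w)) = w$ and $P_{s(z)} \cong Q_w \boxtimes k(z)$. Looking at supports, we see that $s$ lands in $W_U$ and $f \circ s$ is the identity. So the differential of $f$ is surjective at $w$. Thus every fiber $W_z = f^{-1}(z)$ is smooth and projective of pure dimension $n$.

\underline{Step 3:} For $z \in U$, with inclusion $j : W_z \to W$, the Fourier--Mukai transform
\begin{equation*}
G_z = \mathbf{R}q_* \circ F \circ j_* : \D(W_z) \to \D(X)
\end{equation*}
is an equivalence.

We have $G_z(k(w)) = Q_w$. For $w, w' \in W_z$, the K\"unneth formula and (\ref{box}) give an isomorphism of graded vector spaces
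\begin{equation*}
\Ext^*_W(k(w), k(w')) \cong \Ext^*_X(Q_w, Q_{w'}) \otimes \bigwedge\nolimits^* \C^d .
\end{equation*}
The left side is zero if $w \neq w'$, and is $\bigwedge^* \C^{n+d}$ if $w = w'$. It follows that $\Hom(Q_w, Q_w) = \C$, and that $\Ext^i(Q_w, Q_{w'}) = 0$ unless $w = w'$ and $0 \leq i \leq n$. By the criterion of Bondal--Orlov \cite[Proposition 7.1]{huybrechts}, these conditions imply that $G_z$ is fully faithful on each connected component of $W_z$. The images of different components are orthogonal, as one checks on skyscrapers using the adjoints of $G_z$. So $G_z$ is fully faithful.

Since $G_z$ has a right adjoint, it remains to see that an object $Q$ with $\Ext^*(Q_w, Q) = 0$ for all $w \in W_z$ is zero. For such $Q$, we have $\Ext^*(P_w, Q \boxtimes k(z)) = 0$ for every $w \in W$. Indeed, this follows from (\ref{box}) if $w \in W_z$, and otherwise the supports are disjoint. As the $P_w$ form a spanning class, $Q = 0$.

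Note that $W_z$ is then connected, because $\D(X)$ is not a direct sum of two nonzero triangulated categories \cite[Proposition 3.10]{huybrechts}.

\underline{Step 4:} The set $\mathcal{S}_z$ of isomorphism classes of the objects $Q_w$, $w \in W_z$, is independent of $z \in U$.

By (\ref{box}), an object $Q$ belongs to $\mathcal{S}_z$ if and only if $F^{-1}(Q \boxtimes k(z))$ is a skyscraper. Fix $z \in U$. The transform
\begin{equation*}
F^{-1} \circ (G_z \boxtimes \mathbf{1}) : \D(W_z \times Z) \to \D(W)
\end{equation*}
takes $k(w, z')$ to $F^{-1}(Q_w \boxtimes k(z'))$, which is a skyscraper when $z' = z$. By Lemma \ref{open} and the properness of $W_z$, there is a neighborhood $U' \subset U$ of $z$ such that it is a skyscraper for all $(w, z') \in W_z \times U'$. In other words, $\mathcal{S}_z \subset \mathcal{S}_{z'}$ for $z' \in U'$.

By Step 3, distinct members of $\mathcal{S}_{z'}$ are orthogonal, and $\mathcal{S}_z$ is a spanning class of $\D(X)$. A member of $\mathcal{S}_{z'}$ outside $\mathcal{S}_z$ would therefore be zero, which is impossible. So $\mathcal{S}_z = \mathcal{S}_{z'}$ for $z' \in U'$. Since $U$ is connected, the claim follows.

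\underline{Step 5:} Choose any $z_0 \in U$, and set $X' = W_{z_0}$ and $G = G_{z_0}$. For $(x', z) \in X' \times U$, we have $G(k(x')) \in \mathcal{S}_{z_0} = \mathcal{S}_z$. This says precisely that $\Theta(k(x', z))$ is a skyscraper.
\end{proof}

\section{Product Decompositions and Cancellation}

In cases (a) and (c), we can now describe the equivalence as well as the variety $W$.

\begin{prop}\label{product}
In cases (a) and (c), there are a smooth projective variety $X'$, an equivalence $G : \D(X') \to \D(X)$, an isomorphism $\varphi : X' \times Z \to W$, and a line bundle $L$ on $X' \times Z$ such that
\begin{equation*}
F(-) \cong (G \boxtimes \mathbf{1})(L \otimes \varphi^*(-)).
\end{equation*}
\end{prop}

\begin{proof}
By Proposition \ref{good}, we may take $U = Z$ in Proposition \ref{fibration}. An equivalence which takes all skyscrapers to skyscrapers is tensor product with a line bundle, followed by pushforward along an isomorphism \cite[Corollary 5.23]{huybrechts}. Apply this to $\Theta$.
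\end{proof}

\noindent \textbf{Remark.} In case (a) we have $H^1(Z, \cO_Z) = 0$, so $L$ is an external product. After absorbing its first factor into $G$, we see that $F \circ \varphi_*$ is the external product of an equivalence $\D(X') \to \D(X)$ and the twist by a line bundle on $Z$.

\medskip

In case (b), the factor $Z$ can change, since a toric variety may admit flops. Recall that a birational map between smooth projective varieties is a \emph{$K$-equivalence} if the two relative canonical divisors on a common resolution are equal. We use the following theorem of Kawamata \cite{kawamata1, kawamata3}: Two smooth projective toric varieties related by a toric $K$-equivalence are derived equivalent.

\begin{prop}\label{toric}
In case (b), $W \cong X' \times Z'$ with $X' \sim X$ and $Z' \sim Z$.
\end{prop}

\begin{proof}
Let $U \subset Z$ be the torus, and take $X'$ and $\Theta$ from Propositions \ref{good} and \ref{fibration}. By Lemma \ref{open}, $\Theta$ defines a morphism $s : X' \times U \to W$. It is injective since $\Theta$ is an equivalence. Its source and target are smooth of the same dimension, so it is an open immersion by Zariski's main theorem.

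\underline{Step 1:} The birational map $s : X' \times Z \dashrightarrow W$ is a $K$-equivalence.

We follow the argument of \cite{kawamataDK}. Let $\pi_1 : T \to X' \times Z$ and $\pi_2 : T \to W$ be any smooth projective common resolution. The support of the kernel $K$ of $\Theta$ contains the graph of $s$, and hence the image of $T$. Since $\Theta$ commutes with Serre functors and its kernel is unique,
\begin{equation*}
K \otimes pr_1^* \omega_{X' \times Z} \cong K \otimes pr_2^* \omega_W .
\end{equation*}
Let $R_i$ be the relative canonical divisor of $\pi_i$. By Lemma \ref{det}, $rR_1$ and $rR_2$ are linearly equivalent for some $r > 0$. Both are effective, and $h^0(T, \cO_T(rR_1)) = 1$ because $R_1$ is $\pi_1$-exceptional. So $R_1 = R_2$.

The components of $R_i$ are exactly the $\pi_i$-exceptional prime divisors. Thus $s$ is also an isomorphism in codimension one.

\underline{Step 2:} $W$ is a product.

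Let $\mathcal{H}$ be an ample line bundle on $W$. By Step 1, it corresponds to a line bundle on $X' \times Z$. This has the form $\mathcal{L} \boxtimes \mathcal{M}$ since $H^1(Z, \cO_Z) = 0$, and there is an isomorphism of graded rings
\begin{equation}\label{segre}
\bigoplus_{m \geq 0} H^0(W, \mathcal{H}^m) \cong \bigoplus_{m \geq 0} H^0(X', \mathcal{L}^m) \otimes H^0(Z, \mathcal{M}^m).
\end{equation}
For $z \in U$, the map $s$ embeds $X' \times \{z\}$ in $W$, so $\mathcal{L}$ is ample. The ring $\bigoplus_m H^0(Z, \mathcal{M}^m)$ is the semigroup ring of the cone over the rational polytope of $\mathcal{M}$. It is therefore finitely generated, and its $\Proj$ is a projective toric variety $Z'$. Taking $\Proj$ in (\ref{segre}) gives $W \cong X' \times Z'$. In particular, $Z'$ is smooth and $\dim Z' = \dim Z$.

The polytope thus has full dimension, so the natural map $g : Z \dashrightarrow Z'$ is toric and birational. By construction, $s = \mathrm{id} \times g$. Applying Step 1 to the product of $X'$ with a common resolution of $Z$ and $Z'$, we find that $g$ is a $K$-equivalence. Kawamata's theorem gives $Z' \sim Z$.
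\end{proof}

If $W = Y \times Z$, the decomposition we have found need not be the given one. The following refinement lemma, which underlies Fujita's theorem \cite{fujita}, compares the two.

\begin{lemma}\label{refine}
Let $Y, Z, X', Z'$ be smooth projective varieties with $H^1(Z, \cO_Z) = 0$ and $Y \times Z \cong X' \times Z'$. Then there are smooth projective varieties $Y_1, Y_2, Z_1, Z_2$ such that
\begin{equation*}
Y \cong Y_1 \times Y_2, \qquad Z \cong Z_1 \times Z_2, \qquad X' \cong Y_1 \times Z_1, \qquad Z' \cong Y_2 \times Z_2 .
\end{equation*}
\end{lemma}

\begin{proof}
Let $h : Y \times Z \to X'$ be the projection. The pullback of a very ample line bundle on $X'$ has the form $\mathcal{L} \boxtimes \mathcal{M}$, with $\mathcal{L}$ and $\mathcal{M}$ globally generated. Let $Y \to Y_1$ and $Z \to Z_1$ be the morphisms to $\Proj$ of their section rings. Since $h_* \cO_{Y \times Z} = \cO_{X'}$, comparing section rings as in (\ref{segre}) identifies $h$ with the product morphism $Y \times Z \to Y_1 \times Z_1$. In the same way, the projection to $Z'$ is a product of morphisms $Y \to Y_2$ and $Z \to Z_2$. The given isomorphism is then the product of $Y \to Y_1 \times Y_2$ and $Z \to Z_1 \times Z_2$, so each of these is an isomorphism. Factors of a smooth variety are smooth.
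\end{proof}

\begin{proof}[Proof of Theorem]
The description of $W$ is given by Propositions \ref{product} and \ref{toric}. Now suppose $X \times Z \sim Y \times Z$, and apply it to $W = Y \times Z$. We get
\begin{equation*}
Y \times Z \cong X' \times Z', \qquad X' \sim X, \qquad Z' \sim Z .
\end{equation*}

In cases (a) and (b), we use induction on $\dim Z$. We have $H^1(Z, \cO_Z) = 0$, so Lemma \ref{refine} applies. If $Z_1$ is a point, then so is $Y_2$ because $\dim Z' = \dim Z$, and $Y \cong X' \sim X$. Otherwise $\dim Z_2 < \dim Z$, and $Z_2$ again satisfies (a), respectively (b). Indeed, a connected algebraic group acting on $Z_1 \times Z_2$ acts diagonally, since $\Aut^0(Z_1 \times Z_2) = \Aut^0(Z_1) \times \Aut^0(Z_2)$. In case (a), $Z_2$ is Fano, and its fixed locus is finite because that of $Z$ is finite and that of $Z_1$ is nonempty. In case (b), the torus has a dense orbit on $Z_2$. Since
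\begin{equation*}
Y_2 \times Z_2 \cong Z' \sim Z \cong Z_1 \times Z_2,
\end{equation*}
the inductive hypothesis gives $Y_2 \sim Z_1$. Therefore $Y \cong Y_1 \times Y_2 \sim Y_1 \times Z_1 \cong X' \sim X$.

In case (c), we have $Y \times Z \cong X' \times Z$. A closed subvariety of an abelian variety which contains no translate of a nonzero abelian subvariety is Kobayashi hyperbolic \cite{green}. Hence so is $Z$, being finite over such a subvariety. Urata's cancellation theorem \cite{urata} states that if $Z$ is hyperbolic and $Y \times Z$ is biholomorphic to $X' \times Z$, then $Y$ is biholomorphic to $X'$. By GAGA, $Y \cong X' \sim X$.
\end{proof}

\newpage

\begin{thebibliography}{Kaw16}

\bibitem[BO01]{bo}
A. Bondal and D. Orlov.
Reconstruction of a variety from the derived category and groups of autoequivalences.
\emph{Compositio Math.} 125 (2001), 327--344.

\bibitem[CL22]{cl}
F. Caucci and L. Lombardi.
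Irregular fibrations of derived equivalent varieties.
arXiv preprint, 2022.

\bibitem[Fuj81]{fujita}
T. Fujita.
Cancellation problem of complete varieties.
\emph{Invent. Math.} 64 (1981), 119--121.

\bibitem[Gre78]{green}
M. Green.
Holomorphic maps to complex tori.
\emph{Amer. J. Math.} 100 (1978), 615--620.

\bibitem[Huy06]{huybrechts}
D. Huybrechts.
\emph{Fourier--Mukai Transforms in Algebraic Geometry.}
Oxford University Press, 2006.

\bibitem[Kaw02]{kawamataDK}
Y. Kawamata.
$D$-equivalence and $K$-equivalence.
\emph{J. Differential Geom.} 61 (2002), 147--171.

\bibitem[Kaw05]{kawamata1}
Y. Kawamata.
Log crepant birational maps and derived categories.
\emph{J. Math. Sci. Univ. Tokyo} 12 (2005), 211--231.

\bibitem[Kaw13]{kawamata2}
Y. Kawamata.
Derived categories of toric varieties II.
\emph{Michigan Math. J.} 62 (2013), 353--363.

\bibitem[Kaw16]{kawamata3}
Y. Kawamata.
Derived categories of toric varieties III.
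\emph{Eur. J. Math.} 2 (2016), 196--207.

\bibitem[LO22]{lo}
M. Lieblich and M. Olsson.
Derived equivalences over base schemes and support of complexes.
arXiv preprint, 2022.

\bibitem[Muk81]{mukai}
S. Mukai.
Duality between $D(X)$ and $D(\hat{X})$ with its application to Picard sheaves.
\emph{Nagoya Math. J.} 81 (1981), 153--175.

\bibitem[Orl97]{orlov}
D. Orlov.
Equivalences of derived categories and K3 surfaces.
\emph{J. Math. Sci.} 84 (1997), 1361--1381.

\bibitem[PS11]{ps}
M. Popa and C. Schnell.
Derived invariance of the number of holomorphic 1-forms and vector fields.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 44 (2011), 527--536.

\bibitem[Rou11]{rouquier}
R. Rouquier.
Automorphismes, graduations et cat\'egories triangul\'ees.
\emph{J. Inst. Math. Jussieu} 10 (2011), 713--751.

\bibitem[Shi77]{shioda}
T. Shioda.
Some remarks on abelian varieties.
\emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24 (1977), 11--21.

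\bibitem[Sta]{stacks}
The Stacks Project Authors.
\emph{The Stacks Project.}
\url{https://stacks.math.columbia.edu}.

\bibitem[Ura81]{urata}
T. Urata.
Holomorphic automorphisms and cancellation theorems.
\emph{Nagoya Math. J.} 81 (1981), 91--103.

\end{thebibliography}

\end{document}
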